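\documentclass[preprint,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\dk}{\int\!\frac{d^4k}{i\pi^2}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\el}{\mathrm{el}}

\begin{document}

\title{Virtual radiative corrections to the Dalitz plot of $K_{l3}$ decays through order $e^2p^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the virtual radiative corrections to $K_{l3}$ decays depend on the lepton energy through order $e^2p^4$, which is two-loop order in chiral perturbation theory. This is the part of the corrections that cannot be absorbed into form factors of the momentum transfer. We show that it is fixed by the measured electromagnetic and weak form factors and by one explicit two-loop function, up to one constant in $K_{e3}$ and a second one in $K_{\mu3}$. The first constant is the same for both leptons, obeys a convergent sum rule, and cancels in the $K_{e3}$ Dalitz plot symmetrized in the positron and neutrino energies. The form-factor part is given as a finite integral, exact in the momentum transfer and the lepton mass, and in closed form to first order in the slopes. The overall normalization of the rate is not addressed.
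\end{abstract}

\maketitle

\section{Introduction}

Kaon semileptonic ($K_{l3}$) decays supply one of the two precise values of $|V_{us}|$, and that value disagrees with the one from leptonic decays \cite{seng2}. Its extraction requires the shapes of the $K\to\pi$ form factors, which are fitted to the Dalitz plot. The same plot is used to search for scalar and tensor interactions. In both cases the radiative corrections must be known point by point.

Virtual photons resolve the hadrons, so these corrections depend on hadron structure. A correction that depends only on the momentum transfer $q^2$ redefines the fitted form factors and leaves the form of the distribution unchanged. A correction that also depends on the lepton energy $E$ changes that form, and theory has to supply it.

Several approaches to the problem exist. Garc{\'\i}a and Maya \cite{maya} adapted Sirlin's separation \cite{sirlin} into model-independent and model-dependent parts. Ju\'arez-Le\'on \textit{et al.}\ \cite{jl} obtained the first part analytically for the $K_{l3}^\pm$ Dalitz plot to order $(\alpha/\pi)(q/M_1)$, with $M_1$ the kaon mass; extensions are given in Ref.~\cite{ext}. The second part remained as two unknown functions of $E$ added to the form factors. Cirigliano \textit{et al.}\ \cite{cir,cir2,cir3} computed the corrections at order $e^2p^2$ in chiral perturbation theory (ChPT), where the photon sees pointlike mesons. The most precise treatment is that of Seng \textit{et al.}\ \cite{seng1,seng2}. For $f_+$ they evaluate a Born term with monopole form factors, take the axial $\gamma W$ box from lattice QCD at forward kinematics, and estimate the inelastic and nonforward terms by a resonance model and by power counting. For $f_-$ they keep order $e^2p^2$ beyond the convection term. They note that the next chiral order calls for a two-loop calculation with further unknown constants.

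Related work exists for other processes. Colangelo \textit{et al.}\ computed pion-pole box diagrams with dispersive form factors for $e^+e^-\to\pi^+\pi^-$ \cite{col1} and $\tau\to\pi\pi\nu$ \cite{col2}, and we insert form factors in the same way. Gorchtein \cite{gor} expressed the term linear in $E$ of the nuclear $\gamma W$ box through structure functions. In $\pi\pi$ scattering, the fact that only low partial waves occur at low chiral order has long been used to reconstruct two-loop amplitudes \cite{ssf}.

In this paper we obtain the complete $E$ dependence of the virtual corrections to both form factors through order $e^2p^4$. To our knowledge it was known completely only at order $e^2p^2$. The main step is to show that, through order $p^4$ and for an off-shell photon, the hadronic tensor minus its meson pole is linear in the sum of the meson momenta. As a consequence, almost all two-loop graphs and new constants affect only the $q^2$ dependence. What survives is the pole term, two constants, and one function of $q^2$, which we calculate.

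Section~\ref{sec:basics} fixes the notation. In Sec.~\ref{sec:pole} we calculate the pole term, first as an integral and then analytically, and cross-check it. Section~\ref{sec:rest} deals with all other contributions. In Sec.~\ref{sec:final} we collect the results, extend them to neutral kaons, and compare with earlier work. We conclude in Sec.~\ref{sec:concl}. The two-loop function is derived in the Appendix.

\section{\label{sec:basics}Basics and notation}

We consider
\begin{equation}
K^+(p_1)\to\pi^0(p_2)+\ell^+(l)+\nu_\ell(p_\nu),
\end{equation}
with masses $M_1$, $M_2$, $m$, and $0$. In the kaon rest frame the final particles have energies $E_2$, $E$, and $E_\nu$, and the lepton has velocity $\beta$. We put $q=p_1-p_2$, $p_+=p_1+p_2$, and
\begin{gather}
t=q^2,\qquad w=p_1\cdot l=M_1E,\qquad u=M_1^2+m^2-2w,\nonumber\\
\Delta=M_1^2-M_2^2,\qquad X=M_1(E-E_\nu).
\end{gather}
The three quantities $X$, $2w$, and $p_+\cdot l$ differ from one another by functions of $t$.

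Let $\bar\chi=\bar u_\nu(1+\gamma_5)$, with $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\epsilon_{0123}=1$, and let $v$ be the spinor of $\ell^+$. Then $\bar\chi\slashed p_\nu=0$, $\slashed lv=-mv$, and
\begin{equation}
\bar\chi\gamma^\lambda\gamma^\alpha\gamma^\mu=\bar\chi\left(g^{\lambda\alpha}\gamma^\mu+g^{\alpha\mu}\gamma^\lambda-g^{\lambda\mu}\gamma^\alpha+i\epsilon^{\lambda\alpha\mu\beta}\gamma_\beta\right).\label{eq:three}
\end{equation}
The uncorrected amplitude is
\begin{equation}
\mathsf M_0=\frac G{\sqrt2}W^\lambda(p_1,p_2)\,\bar\chi\gamma_\lambda v=\frac G{\sqrt2}\left(2f_+\cV-mf_1\cS\right),\label{eq:M0}
\end{equation}
where $G=G_FV_{us}^*/\sqrt2$, $W=f_+(t)p_++f_-(t)q$, $f_1=f_++f_-$, $\cV=\bar\chi\slashed p_2v$, and $\cS=\bar\chi v$. Every virtual correction has the same form, with shifts $\delta f_+$ and $\delta f_1$ that depend on $t$ and $X$. We write $\simeq$ for equality up to shifts that are independent of $X$. They may depend on $t$ and on the masses.

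The lepton self-energy and all graphs in which the photon has both ends on the hadrons are $\simeq0$. Only the photon exchanged between the lepton and the hadrons remains. It contributes $\mathsf M[T]$, where
\begin{equation}
\mathsf M[Y]=-\frac G{\sqrt2}\frac\alpha{4\pi}\dk\frac{L_{\mu\lambda}Y^{\mu\lambda}}{(k^2-m_\gamma^2)D_l},\qquad L_{\mu\lambda}=\bar\chi\gamma_\lambda(\slashed k\gamma_\mu-2l_\mu)v.\label{eq:box}
\end{equation}
Here $m_\gamma$ is the infrared regulator, and we use
\begin{equation}
D_l=k^2-2l\cdot k,\qquad D_K=k^2-2p_1\cdot k,\qquad Q=q-k.
\end{equation}
The tensor $T^{\mu\lambda}$ is the $K\to\pi$ matrix element of the time-ordered product of the electromagnetic and weak currents, normalized by the Ward identity
\begin{equation}
k_\mu T^{\mu\lambda}=-W^\lambda(p_1,p_2).\label{eq:ward}
\end{equation}
The ultraviolet logarithm, which the $W$ boson cuts off, is $\simeq0$.

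The model-independent amplitude of Ref.~\cite{jl} consists of external-leg factors and of $\mathsf M[T_{\rm conv}]$, with the convection term $T_{\rm conv}^{\mu\lambda}=(2p_1-k)^\mu W^\lambda(p_1,p_2)/D_K$. It contains the whole infrared divergence. The rest is written there as $\mathsf M_0$ with modified form factors,
\begin{equation}
f_+^\prime=f_++\frac\alpha\pi a_+,\qquad f_1^\prime=f_1+\frac\alpha\pi a_1.\label{eq:fprime}
\end{equation}
Our task is to find the $X$ dependence of $a_+$ and $a_1$.

\section{\label{sec:pole}Virtual radiative corrections from the kaon pole}

We split $T=T_{\rm pole}+\overline T$, with
\begin{equation}
T_{\rm pole}^{\mu\lambda}=F(k^2)\frac{(2p_1-k)^\mu}{D_K}\left[2f_+(Q^2)p_2^\lambda+f_1(Q^2)Q^\lambda\right],\label{eq:pole}
\end{equation}
where $F$ is the electromagnetic form factor of the $K^+$. All form factors are the physical, on-shell ones. The terms needed to restore Eq.~(\ref{eq:ward}) belong to $\overline T$ and are kept in Sec.~\ref{sec:rest}.

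The Dirac equations give
\begin{equation}
k^\mu L_{\mu\lambda}=D_l\,\bar\chi\gamma_\lambda v,\qquad Q^\lambda L_{\mu\lambda}=-D_l\,\bar\chi\gamma_\mu v-m\,\bar\chi(\slashed k\gamma_\mu-2l_\mu)v.\label{eq:cancel}
\end{equation}
When $D_l$ cancels, the integral is a vector built from $p_1$ and $p_2$ alone, so its contribution is $\simeq0$. For $h=f_+$ or $f_1$ define
\begin{equation}
\{J_0,J^\mu\}[h]=-\dk\frac{F(k^2)h(Q^2)\,\{1,k^\mu\}}{(k^2-m_\gamma^2)D_lD_K},\qquad J^\mu=J_ll^\mu+J_pp_1^\mu+J_qq^\mu.
\end{equation}
Then
\begin{equation}
\mathsf M[T_{\rm pole}]\simeq\frac G{\sqrt2}\frac\alpha{2\pi}\,\bar\chi\left\{2\slashed p_2(\slashed J\slashed p_1-2wJ_0)[f_+]-m(\slashed J\slashed p_1-2wJ_0)[f_1]\right\}v.\label{eq:red}
\end{equation}
These integrals converge in the ultraviolet even for constant form factors. Momentum conservation, $p_1=p_2+l+p_\nu$, yields
\begin{gather}
\bar\chi\slashed l\slashed p_1v=\bar\chi\slashed q\slashed p_1v=(2w-m^2)\cS+m\cV,\nonumber\\
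\bar\chi\slashed p_2\slashed l\slashed p_1v=(2w-m^2)\cV+mu\,\cS,\qquad\bar\chi\slashed p_2\slashed q\slashed p_1v=\Delta\cV+mM_2^2\cS,
\end{gather}
and therefore
\begin{subequations}\label{eq:df}
\begin{align}
\frac{2\pi}\alpha\delta f_+&\simeq\left[(2w-m^2)J_l+M_1^2J_p+\Delta J_q-2wJ_0\right][f_+]-\frac{m^2}2(J_l+J_q)[f_1]\equiv\mathcal E_+(J),\\
\frac{2\pi}\alpha\delta f_1&\simeq\left[(2w-m^2)(J_l+J_q)+M_1^2J_p-2wJ_0\right][f_1]\nonumber\\
&\quad-2(uJ_l+M_2^2J_q)[f_+]\equiv\mathcal E_1(J).
\end{align}
\end{subequations}

Next we remove the convection term. Let $P_y=yl+(1-y)p_1$ and $I_j=\int_0^1dy\,y^j/P_y^2$. The replacement $F(k^2)h(Q^2)\to h(t)$ gives the pointlike integrals
\begin{equation}
J_0^{\rm pt}=\frac{h(t)}2\int_0^1\frac{dy}{P_y^2}\ln\frac{P_y^2}{m_\gamma^2},\qquad J_l^{\rm pt}=h(t)I_1,\qquad J_p^{\rm pt}=h(t)(I_0-I_1),\qquad J_q^{\rm pt}=0.
\end{equation}
Up to terms $\simeq0$, $\mathsf M[T_{\rm conv}]$ is Eq.~(\ref{eq:red}) with these integrals and with the explicit factor $-m$ replaced by $\slashed q$. The pointlike part of the sandwich in Eq.~(\ref{eq:red}) thus exceeds the convection one by
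\begin{equation}
-f_1I_1\,\bar\chi(\slashed l+m)\slashed l\slashed p_1v=-2mf_1I_1\left[m\cV+(w-m^2)\cS\right].
\end{equation}
With $\bar J=J-J^{\rm pt}$, which is infrared finite, the elastic parts of $a_+$ and $a_1$ are
\begin{equation}
a_+^\el=\frac12\mathcal E_+(\bar J)-\frac{m^2}2f_1(t)I_1,\qquad a_1^\el=\frac12\mathcal E_1(\bar J)+(w-m^2)f_1(t)I_1.\label{eq:ael}
\end{equation}

To evaluate $\bar J$ we use the standard dispersion relations
\begin{equation}
F(k^2)=1+\frac{k^2}\pi\int\frac{d\sigma\,\mathrm{Im}F(\sigma)}{\sigma(\sigma-k^2)},\qquad h(Q^2)=\frac1\pi\int\frac{d\tau\,\mathrm{Im}\,h(\tau)}{\tau-Q^2}.
\end{equation}
We assign the Feynman parameters $ay$, $a(1-y)$, and $b$ to $D_l$, $D_K$, and $Q^2-\tau$. This gives
\begin{align}
\bar J_i[h]&=\frac1\pi\int d\tau\,\mathrm{Im}\,h(\tau)\int_0^1dy\int_0^1a\,da\left[\int_0^{1-a}db\,n_i\,\mathcal K-\frac{n_i|_{b=0}}{(\tau-t)a^2P_y^2}\right],\label{eq:Jbar}\\
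\mathcal K&=\frac1{D(0)^2}-\frac1\pi\int\frac{d\sigma}\sigma\frac{\mathrm{Im}F(\sigma)}{D(\sigma)^2},\nonumber\\
D(\sigma)&=(aP_y+bq)^2+b(\tau-t)+(1-a-b)\sigma,\nonumber
\end{align}
where $(n_0,n_l,n_p,n_q)=(1,ay,a(1-y),b)$. In the decay region all scalar products of $l$, $p_1$, and $q$ are positive and $\tau>t$. Hence $D(\sigma)$ is positive inside the integration domain. No Gram determinant appears, so the edges of the Dalitz plot need no special care.

Equations (\ref{eq:ael}) and (\ref{eq:Jbar}) are the first partial result. They involve no expansion in $q/M_1$ or in $m$.

\subsection{Analytical form}

If the spectral functions are concentrated at a resonance mass $M_V$, one can expand in $1/M_V^2$. Write $\dot h$ and $\dot F$ for the slopes at the origin, and decompose
\begin{equation}
F(k^2)h(Q^2)-h(t)=\left[F(k^2)h(k^2)-h(0)\right]+\left\{F(k^2)[h(Q^2)-h(k^2)]-h(t)+h(0)\right\}.
\end{equation}
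The square bracket is a superposition of photons of squared mass $\sigma$. For these we need, at large $\sigma$,
\begin{equation}
\int_0^1\frac{\{a,a^2\}\,da}{a^2P_y^2+(1-a)\sigma}\to\frac1\sigma\left[\ln\frac\sigma{P_y^2}-\left\{1,\frac32\right\}\right].
\end{equation}
The term in braces equals $-2\dot h\,q\cdot k$ for $k\ll M_V$. At this order its region $k\sim M_V$ adds only a constant to $J_q$. Define
\begin{equation}
s_h=\dot Fh(0)+\dot h,\qquad s_h\ln\Lambda_h^2=\frac1\pi\int\frac{d\sigma}{\sigma^2}\,\mathrm{Im}[F(\sigma)h(\sigma)]\ln\sigma,
\end{equation}
and $\mathcal L_y=\ln(P_y^2/\Lambda_h^2)$. To first order in the slopes,
\begin{subequations}\label{eq:slope}
\begin{align}
\bar J_0[h]&=\int_0^1dy\left[s_h(\mathcal L_y+1)-2\dot h\frac{q\cdot P_y}{P_y^2}\right],\\
\bar J^\mu[h]&=\int_0^1dy\left\{P_y^\mu\left[s_h\left(\mathcal L_y+\frac32\right)-\dot h\frac{q\cdot P_y}{P_y^2}\right]-\frac{\dot h}2q^\mu(\mathcal L_y+\mathrm{const})\right\}.
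\end{align}
\end{subequations}
The unspecified constant, like the value of $\Lambda_{f_1}$, affects the $X$ dependence only through a constant multiple of $X$ in $a_1$. Such a term will be present in any case.

Since $2q\cdot P_y=t+ym^2+(1-y)\Delta$ and $P_y^2=M_1^2-2(M_1^2-w)y+uy^2$, all the integrals follow from
\begin{gather}
I_0=\frac{\mathrm{arctanh}\,\beta}{\beta w},\qquad uI_1=(M_1^2-w)I_0-\ln\frac{M_1}m,\nonumber\\
uI_{j+2}=\frac1{j+1}+2(M_1^2-w)I_{j+1}-M_1^2I_j,\\
(j+1)\int_0^1dy\,y^j\mathcal L_y=\ln\frac{m^2}{\Lambda_h^2}+2(M_1^2-w)I_{j+1}-2uI_{j+2}.\nonumber
\end{gather}

For the positron we let $m\to0$ and drop the label $f_+$ on $s$ and $\Lambda$. With $z=1-y$,
\begin{equation}
2a_+^\el\simeq s\left[u\int_0^1dz\,z\mathcal L_y-\frac w2\right]+\frac{\dot f_+}2\int_0^1dz\left[\frac{(t+z\Delta)(2w-zu)}{P_y^2}-\Delta\mathcal L_y\right].
\end{equation}
The mass is needed only in $t\,wI_0=t\ln(2E/m)$. Elsewhere $P_y^2=z(2w+zu)$. In terms of $\xi=2E/M_1$ we find
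\begin{equation}
a_+^\el\simeq\frac{sM_1^2}4\left[\frac{\xi^2\ln\xi}{1-\xi}+\xi\left(\ln\frac{\Lambda^2}{M_1^2}+\frac32\right)\right]+\frac{\dot f_+}4\left[3t-\frac{\xi\Delta}{1-\xi}\right]\ln\xi.\label{eq:electron}
\end{equation}

\subsection{Cross-checks}

For $F=f_+=f_1=1$, Eqs.~(\ref{eq:df}) become
\begin{equation}
\frac{4\pi}\alpha\delta f_+\simeq-4wJ_0^{\rm pt}+2wI_0-m^2I_1,\qquad\frac{4\pi}\alpha\delta f_1\simeq-4wJ_0^{\rm pt}+(6w-4M_1^2)I_0.
\end{equation}
This is the $E$ dependence found at order $e^2p^2$ in Ref.~\cite{cir}.

Unitarity tests the logarithms in Eq.~(\ref{eq:electron}) independently. For $u>M_1^2$ the amplitude describes $K^+e^-\to\pi^0\nu$. Its initial and final center-of-mass momenta $p$ and $p'$ satisfy
\begin{equation}
4p^2=\frac{M_1^2\xi^2}{1-\xi},\qquad4pp'=\frac{M_1^2\xi^2-\xi\Delta}{1-\xi}.
\end{equation}
By Watson's theorem, elastic rescattering gives the partial wave $j$ the phase
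\begin{equation}
\delta_j=\frac\alpha4\int_{-1}^1dx\,\frac{1+x}{1-x}\,F\big(-2p^2(1-x)\big)P_{j-1/2}^{(0,1)}(x),
\end{equation}
where $x$ is the cosine of the scattering angle, $P_0^{(0,1)}=1$, and $P_1^{(0,1)}=(3x-1)/2$. The divergent pointlike phase $\delta_{1/2}$ belongs to the convection term. The slope of $F$ adds $-\alpha\dot Fp^2$ to it, and for a point charge $\delta_{3/2}-\delta_{1/2}=-3\alpha/4$. The $j=3/2$ component of $t=-2pp'(1-x)$ is $t+4pp'/3$. Hence
\begin{equation}
\mathrm{Im}\,a_+^\el=-\frac\pi4\left[4p^2\dot Ff_+(0)+\dot f_+(3t+4pp')\right],
\end{equation}
which is also what Eq.~(\ref{eq:electron}) gives under $\ln\xi\to\ln|\xi|-i\pi$.

\section{\label{sec:rest}Virtual radiative corrections beyond the pole}

We expand $\mathsf M[\overline T]$ by the usual rules of the effective theory \cite{wein,gl,knrt}, counting $m$ as order $p$ and setting $m_u=m_d$ in terms of order $\alpha$. The chiral expansion of $\overline T$ through order $p^4$ is inserted into the dimensionally regularized integral (\ref{eq:box}). Photons with momenta at or above the resonance scale are represented by local terms.

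\subsection{\label{sec:lin}Tensors linear in $p_+$}

Take $q$, $k$, and $p_+$ as the independent vectors. We call a tensor \emph{linear} if it has the form $Y_0^{\mu\lambda}(q,k)+p_+^\rho Y_\rho^{\mu\lambda}(q,k)$. The products $p_+^2=2M_1^2+2M_2^2-t$ and $p_+\cdot q=\Delta$ do not count as a dependence on $p_+$.

For a linear tensor, Eq.~(\ref{eq:box}) gives $\bar\chi(\Gamma_0+p_+^\rho\Gamma_\rho)v$, where $\Gamma_0$ and $\Gamma_\rho$ contain only $l$, $q$, and Dirac matrices. An $\epsilon$ tensor can be traded for Dirac matrices, because $\bar\chi\gamma_5=\bar\chi$. Moving $\slashed q-\slashed l$ to the left and $\slashed l$ to the right, we get
\begin{equation}
\bar\chi\Gamma_0v=mC_0\cS,\qquad\bar\chi\Gamma_\rho v=C_1\bar\chi\gamma_\rho v+m(C_2q_\rho+C_3l_\rho)\cS.
\end{equation}
Chirality requires the factors of $m$. The $C_i$ depend only on $t$, since $2l\cdot q=t+m^2$. Thus any linear tensor yields
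\begin{equation}
\delta f_+\simeq0,\qquad\delta f_1\simeq X\times(\text{function of }t).\label{eq:lin}
\end{equation}
The second term is equivalent to an induced tensor form factor.

\subsection{\label{sec:graphs}The hadronic tensor through order $p^4$}

We now show that $\overline T$ is linear through order $p^4$ for arbitrary $k^2$.

Consider first the graphs without the anomaly. A vertex with only vector sources has an even number of mesons, and a vertex with one axial source has an odd number. Hence only the vector part of the weak current contributes. A connected graph with two external mesons, $N$ loops, and $n_v$ mesons at the vertex $v$ obeys $\sum_v(n_v-2)=2N$. A tree graph is therefore an open line of two-meson vertices. A one-loop graph is such a line with a closed loop attached at a single four-meson vertex, which has at most two derivatives. There are three cases.

(i) The graph is a tree, or no current is attached to the propagators of the loop. The loop is then a constant. Charge conjugation forbids a photon vertex on a $\pi^0$ or $\eta$ line, so after mass renormalization the only denominator is a single $D_K$. The residue at $D_K=0$ is the contribution of these graphs to Eq.~(\ref{eq:pole}). What remains is a polynomial, of degree at most two by power counting.

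(ii) A current is attached to the loop, and both external mesons enter the four-meson vertex directly. Then $p_+$ occurs only in that vertex. If both derivatives act on external mesons, they are contracted with each other and give $p_1^2$, $p_2^2$, or $p_1\cdot p_2$. Every other term has at most one factor of $p_+$. The graph is linear.

(iii) One current is attached to the loop, and the other to a two-meson vertex on the open line. The loop couples its current, of momentum $p_{ab}=p_a-p_b$, to two mesons of momenta $p_a$ and $p_b$. The argument of (ii) restricts this coupling to
\begin{equation}
(p_a+p_b)^\rho H_1+p_{ab}^\rho\left(H_2+p_a^2H_3+p_b^2H_4\right),\qquad H_i=H_i(p_{ab}^2).
\end{equation}
One of the two mesons is the internal kaon, of virtuality $M_1^2+D_K$. The on-shell part is contained in Eq.~(\ref{eq:pole}). In the rest $D_K$ cancels the propagator, which leaves $(2p_1-k)^\mu Q^\lambda$ times a function of $Q^2$, or $k^\mu(p_+-k)^\lambda$ times a function of $k^2$. Both are linear.

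The only candidate for a nonlinear term is thus a constant times $p_+^\mu p_+^\lambda$, from case (i). However, Eqs.~(\ref{eq:ward}) and (\ref{eq:pole}) give
\begin{equation}
k_\mu\overline T^{\mu\lambda}=F(k^2)W^\lambda(p_1-k,p_2)-W^\lambda(p_1,p_2),\label{eq:ward2}
\end{equation}
which contains no term $(k\cdot p_+)p_+^\lambda$. The constant vanishes.

The axial current enters through tree graphs with one Wess-Zumino-Witten vertex. In our normalization they give \cite{beg}
\begin{equation}
\overline T_A^{\mu\lambda}=\frac i{8\pi^2F_0^2}\left[\epsilon^{\mu\lambda\alpha\beta}k_\alpha(4p_2+Q)_\beta+\frac{2Q^\lambda}{Q^2-M_1^2}\epsilon^{\mu\alpha\beta\gamma}p_{+\alpha}k_\beta q_\gamma\right],\label{eq:wzw}
\end{equation}
where $F_0$ is the pion decay constant, about $92$ MeV. This is also linear, and the proof is complete.

\subsection{Local terms}

The local terms of order $e^2p^2$ contain the lepton pair only as $\bar\chi\gamma_\lambda v$ or $m\cS$ \cite{knrt}. They are $\simeq0$, also when dressed by a meson loop.

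The local terms of order $e^2p^4$ enter at tree level and carry two more powers of momenta or masses than $\mathsf M_0$. By Eq.~(\ref{eq:three}) and the Dirac equations they reduce to $\cV$ and $m\cS$, with coefficients of first degree in $t$, $X$, and the squared masses. However many operators there are, they therefore add only a constant times $X$ to each of $a_+$ and $a_1$. These constants do not depend on the lepton or quark masses.

Together with Eq.~(\ref{eq:lin}) this gives the second partial result. Through order $e^2p^4$,
\begin{equation}
a_+\simeq a_+^\el+cX,\qquad a_1\simeq a_1^\el+\left[c_T+\mathcal B(t)\right]X,\label{eq:rest}
\end{equation}
with $\mathcal B(0)=0$. No loop integral of $\overline T$ contributes to $c$, so $c$ is finite, scale independent, and the same for $e$ and $\mu$. The constant $c_T$ includes the value of the loop integrals at $t=0$ and depends on the masses. The function $\mathcal B$ contains no unknown constant and is given in Eq.~(\ref{eq:B}).

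\subsection{A sum rule for $c$}

Because $c$ is mass independent, we may compute it in the chiral limit with $m=0$ and $q=0$. There $p_1^2=l^2=0$, $X=2w$, and $\bar\chi\gamma^\beta v=\cV\,l^\beta/w$. Terms proportional to $k^\mu$ or $k^\lambda$ drop out by Eq.~(\ref{eq:cancel}). The others are
\begin{equation}
\overline T^{\mu\lambda}=-g^{\mu\lambda}T_1+p_1^\mu p_1^\lambda T_2+i\epsilon^{\mu\lambda\alpha\beta}p_{1\alpha}k_\beta T_3,
\end{equation}
and Eq.~(\ref{eq:three}) gives
\begin{equation}
L_{\mu\lambda}\overline T^{\mu\lambda}=\frac{2\cV}w\left\{(l\cdot k)T_1+w(p_1\cdot k-w)T_2+\left[(p_1\cdot k)(l\cdot k)-wk^2\right]T_3\right\}.
\end{equation}
At fixed $K^2=-k^2>0$, let $R_1$, $R_2$, and $R_3$ be the Taylor coefficients of $(p_1\cdot k)^2$ in $T_1$, of $(p_1\cdot k)^0$ in $T_2$, and of $p_1\cdot k$ in $T_3$. We expand $1/D_l$ in $l$ and keep the terms of order $w^2$ in the braces. The angular averages are
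\begin{equation}
\langle(l\cdot k)(p_1\cdot k)\rangle=\frac{wk^2}4,\qquad\langle(l\cdot k)^2(p_1\cdot k)^2\rangle=\frac{w^2k^4}{12},
\end{equation}
and the Wick rotation turns $d^4k/(i\pi^2)$ into $K^2dK^2$. The result is
\begin{equation}
c=\frac1{16}\int_0^\infty dK^2\left[\frac{R_2}{K^2}+\frac{R_1-2R_3}3\right].\label{eq:sum}
\end{equation}

All three coefficients multiply terms quadratic in $p_+$, so by Sec.~\ref{sec:graphs} they start at order $p^6$. At small $K^2$ this means $R_2=O(K^2)$ and $R_{1,3}=O(1)$, up to logarithms, and the integral converges there. At large $K^2$ they are governed by operators of spin two, and the integrand falls as $1/K^4$. Equation (\ref{eq:sum}) is the Euclidean counterpart, for a massless target, of the energy-odd box of Ref.~\cite{gor}. It shows that the constant needed over the whole Dalitz plot is determined by a forward amplitude at spacelike photon momenta.

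\section{\label{sec:final}Final results and comparison with earlier calculations}

Let $\tilde f_+(t)$ and $\tilde f_1(t)$ be the values of the modified form factors (\ref{eq:fprime}) at $X=0$. They are the functions to be fitted, and at order $\alpha$ they depend on the lepton species. Our result is $f_i^\prime=\tilde f_i(t)+(\alpha/\pi)\hat a_i$, where
\begin{subequations}\label{eq:main}
\begin{align}
\hat a_+&=a_+^\el(t,X)-a_+^\el(t,0)+cX,\\
\hat a_1&=a_1^\el(t,X)-a_1^\el(t,0)+\left[c_T+\mathcal B(t)\right]X,
\end{align}
\end{subequations}
up to terms of order $e^2p^6$ in the amplitude. The ingredients are given in Eqs.~(\ref{eq:ael}), (\ref{eq:Jbar}), (\ref{eq:sum}), and (\ref{eq:B}).

Write the uncorrected rate as $d\Gamma_0=d\Omega\,(A_1^{(0)}f_+^2+A_2^{(0)}f_+f_-+A_3^{(0)}f_-^2)$, with $d\Omega=|G|^2M_1^3\,dE\,dE_2/(32\pi^3)$ and the standard densities $A_i^{(0)}$ \cite{jl,cir}. With $\hat a_-=\hat a_1-\hat a_+$, the corrected Dalitz plot is
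\begin{align}
d\Gamma&=d\Gamma_{\rm MI}[\tilde f]+d\Gamma_B^{(4)}\nonumber\\
&\quad+\frac\alpha\pi d\Omega\left[\left(2A_1^{(0)}f_++A_2^{(0)}f_-\right)\hat a_++\left(A_2^{(0)}f_++2A_3^{(0)}f_-\right)\hat a_-\right].\label{eq:dalitz}
\end{align}
Here $d\Gamma_{\rm MI}$ is the model-independent rate of Ref.~\cite{jl}, now evaluated with form factors of $t$ alone. The term $d\Gamma_B^{(4)}$ is the infrared-finite bremsstrahlung omitted there, which comes from derivatives of the form factors and from structure-dependent emission. It is a phase-space integral of the known radiative amplitude of order $p^4$ \cite{beg,kubis}, and we do not evaluate it here.

In $K_{e3}$ decay only $A_1^{(0)}=4(4EE_\nu-t)/M_1^2$ matters. This density and the three-body region are symmetric under $E\leftrightarrow E_\nu$ at fixed $E_2$, whereas $X$ is odd. Therefore $c$ cancels in the symmetrized Dalitz plot, in the pion spectrum, and in the total rate. Through order $e^2p^4$, the virtual corrections to these observables need no hadronic input other than $F$ and the fitted $\tilde f_+$. The antisymmetric part depends on $c$, and the same $c$ enters $K_{\mu3}$ decay. The constant $c_T$ enters the rate only with a factor $m^2$.

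The result extends to $K^0\to\pi^-\ell^+\nu$, where $T_{\rm pole}$ has two terms. The $K^0$ pole gives Eqs.~(\ref{eq:df}) with the neutral-kaon form factor, for which $F(0)=0$. The pion pole is
\begin{equation}
-F^\pi(k^2)\frac{(2p_2+k)^\mu}{k^2+2p_2\cdot k}W^\lambda(p_1,p_2+k),\qquad F^\pi(0)=1.
\end{equation}
It follows from Eq.~(\ref{eq:pole}) by $p_1\leftrightarrow-p_2$, $F\to F^\pi$, and $f_\pm\to\mp f_\pm$. Its contribution is therefore given by Eqs.~(\ref{eq:df}) with these substitutions and with $\delta f_\pm\to\mp\delta f_\pm$; the Feynman denominators now need their $-i0$. Cases (i)--(iii) apply with either propagator, and the axial tensor is a contact term independent of $p_+$ \cite{beg}. The remainder then has the form (\ref{eq:rest}), with its own $c$ and $c_T$ and with the last term of Eq.~(\ref{eq:B}) omitted.

We turn to the comparison with earlier work. Equations (\ref{eq:main}) replace the two unknown functions of Ref.~\cite{jl} by two numbers. They also explain a difference noted there between its $K_{e3}$ results and those of Ref.~\cite{cir2}. For $m\to0$ and pointlike mesons Eq.~(\ref{eq:ael}) gives $a_+^\el=0$, so the two corrections should differ by a multiple of $A_1^{(0)}$ that does not depend on $E$. Tables I, IV, and VI of Ref.~\cite{jl} confirm this. At $(E,E_2)=(0.1111,0.2592)$, $(0.1358,0.2098)$, and $(0.1604,0.1728)$ GeV, the difference divided by $A_1^{(0)}$ is
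\begin{equation}
\frac{0.00384}{0.8010},\qquad\frac{0.00202}{0.4210},\qquad\frac{0.00092}{0.1910},
\end{equation}
which is $0.48\%$ each time. For the muon, the terms with $I_1$ in Eq.~(\ref{eq:ael}) depend on $E$ already at order $e^2p^2$.

Relative to Refs.~\cite{cir,cir2,cir3}, the $E$ dependence is now known to one more chiral order. Equation (\ref{eq:electron}) indicates the size of the new terms. The monopoles of Ref.~\cite{seng1} have squared masses of $0.687$ GeV$^2$ for $F$ and $0.782$ GeV$^2$ for $f_+$. With $f_+(0)=1$ they give $sM_1^2=0.67$, $\dot f_+\Delta=0.29$, and $\ln(\Lambda^2/M_1^2)=0.60$. Along the edge $t=0$, $4a_+^\el$ then rises by about $1.0$ between $\xi=0$ and the end point $\xi=0.925$. The density is tilted by about $\alpha/2\pi\approx10^{-3}$. This is only an estimate, because $M_1^2/M_V^2\approx1/3$; a fit should use Eq.~(\ref{eq:Jbar}).

The Born term of Refs.~\cite{seng1,seng2} has the same pole as Eq.~(\ref{eq:pole}), so their numerical correction to $f_+$ includes the elastic effect. We go beyond that treatment in two ways. First, the terms that were modeled or estimated there are the seagull, the inelastic part, and the nonforward axial box. We have shown that at order $e^2p^4$ all of them together change the $E$ dependence of $f_+^\prime$ only by $cX$. Second, the $E$ dependence of $f_-^\prime$ is raised from order $e^2p^2$ to order $e^2p^4$. The ultraviolet sensitivity that kept the form factors out of $\delta f_-$ in Ref.~\cite{seng2} is absent from Eq.~(\ref{eq:red}).

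\section{\label{sec:concl}Conclusions}

We have determined the lepton-energy dependence of the virtual corrections to charged and neutral $K_{l3}$ decays through order $e^2p^4$. Apart from the meson poles, which we treated without expanding in the momentum transfer, hadron structure enters only linearly in $E-E_\nu$. Its coefficient is a constant for $f_+$, and a constant plus a known function of $q^2$ for $f_++f_-$. An analysis of the Dalitz plot at this order therefore needs no model for inelastic intermediate states.

Some things remain open. We have not evaluated $c$ or $c_T$ numerically; Eq.~(\ref{eq:sum}) puts the first in a form suited to lattice QCD. We have not computed $\tilde f_+(0)/f_+(0)$, so the normalization uncertainty in $|V_{us}|$ remains that of Ref.~\cite{seng2}. Finally, our calculation is of first order in $\alpha$, and a $K_{e3}$ analysis at this precision must also include multiple collinear radiation.

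\appendix

\section{The induced tensor form factor}

We need the coefficient of $m(p_+\cdot l)\cS$ in $\mathsf M[\overline T]$. An arrow will denote projection on this structure. Polynomial terms of $\overline T$ have degree at most two, so on dimensional grounds their coefficient does not depend on $t$. Terms proportional to $k^\mu$ drop out by Eq.~(\ref{eq:cancel}). The graph with both currents at one vertex of the loop contains $p_+$ only as $p_+\cdot q$.

By Sec.~\ref{sec:graphs}, three terms are left. They are the pole in Eq.~(\ref{eq:wzw}), a bubble term $p_+^\mu Q^\lambda\varphi(Q^2)$, and the triangle
\begin{equation}
Y^{\mu\lambda}=\sum_{AB}\kappa_{AB}\int\frac{d^dr}{i\pi^2}\frac{2(r\cdot p_+)(2r-k)^\mu(2r-q-k)^\lambda}{(r^2-M_A^2)[(r-k)^2-M_A^2][(r-q)^2-M_B^2]}.\label{eq:tri}
\end{equation}
The pairs are $AB=K^+\pi^0$, $K^+\eta$, and $\pi^+K^0$, with $A$ the charged meson.

The same graphs without the photon give $\mathrm{Im}f_+=-(\pi/3)\sum\kappa_{AB}\lambda_{AB}^{3/2}/t^2$ above the respective thresholds, where $\lambda_{AB}$ is the K\"all\'en function of $t$, $M_A^2$, and $M_B^2$. The one-loop form factor of either kaon has $\mathrm{Im}f_+=\sum n_{AB}\lambda_{AB}^{3/2}/(192\pi F_0^2t^2)$, with $n_{AB}=1/2$, $3/2$, and $1$ for the three pairs \cite{gl,cir}. Hence
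\begin{equation}
\kappa_{AB}=-\frac{n_{AB}}{64\pi^2F_0^2}.
\end{equation}

The Ward identity fixes $\varphi$. Contracting Eq.~(\ref{eq:tri}) with $k_\mu$ and using $k\cdot(2r-k)=r^2-(r-k)^2$ leaves two bubble integrals. The one that depends on $Q$ contains $(k\cdot p_+)Q^\lambda$, which is absent from Eq.~(\ref{eq:ward2}). Its cancellation requires, up to a constant,
\begin{equation}
\varphi(Q^2)=2\sum_{AB}\kappa_{AB}\int_0^1dx\,(1-x)(2x-1)\ln(\tau_x-Q^2),\qquad\tau_x=\frac{M_A^2}x+\frac{M_B^2}{1-x}.
\end{equation}

In what follows $\int_{ab}$ is the integral over $a,b\ge0$ with $a+b\le1$, and $[Z]_0=Z(t)-Z(0)$. The subtraction removes the overall divergence, which belongs to $c_T$. Combining $k^2$, $D_l$, and $Q^2-\tau$ shifts $k$ by $al+bq$ and gives the denominator
\begin{equation}
d(\tau)=a(a+b)m^2+b\tau-b(1-a-b)t.
\end{equation}

\emph{Bubble.} By Eq.~(\ref{eq:cancel}), $p_+^\mu Q^\lambda L_{\mu\lambda}\to2(1-a-b)\,m(p_+\cdot l)\cS$. We write $\ln(\tau_x-Q^2)$ as $-\int_{\tau_x}^\infty d\tau/(\tau-Q^2)$ plus a constant, and integrate over $k$ and $\tau$. The contribution to $\mathcal B$ is $\sum\kappa_{AB}\,\mathcal U_{AB}$, with
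\begin{equation}
\mathcal U_{AB}=\int_0^1dx\,(1-x)(2x-1)\int_{ab}\frac{1-a-b}b\left[\ln d(\tau_x)\right]_0.
\end{equation}

\emph{Anomaly.} After Eq.~(\ref{eq:cancel}) is used, the term with $l_\mu$ vanishes on integration, because the $\epsilon$ tensor already contains $q$. The other term involves
\begin{equation}
i\epsilon^{\mu\alpha\beta\gamma}p_{+\alpha}k_\beta q_\gamma\,\bar\chi\slashed k\gamma_\mu v=\frac12\bar\chi\slashed k(\slashed p_+\slashed k\slashed q-\slashed q\slashed k\slashed p_+)v.
\end{equation}
Its coefficient of $(p_+\cdot l)\cS$ is $a(a+b)m^2$ for $k=al+bq$, and $4$ when the two factors of $k$ are replaced by the metric. The contribution to $\mathcal B$ is $\mathcal A/(16\pi^2F_0^2)$, with
\begin{equation}
\mathcal A=\int_{ab}\left[2\ln d(M_1^2)+\frac{a(a+b)m^2}{d(M_1^2)}\right]_0.
\end{equation}

\emph{Triangle.} We integrate over $k$ first. The algebra leading to Eqs.~(\ref{eq:df}) did not use the meson mass shell. It applies with $p_1\to r$, $p_2\to r-q$, $F=f_+=f_1=1$, $J_q=0$, and
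\begin{equation}
\{J_0,J_l,J_p\}=\int_{yz}\frac{\{1,y,z\}}{(yl+zr)^2-z(r^2-M_A^2)}=-\int_0^1d\eta\int_0^1\frac{dz}z\frac{\{1,y,z\}}{r^2-2\eta\,l\cdot r-\mu^2},
\end{equation}
where $y=\eta(1-z)$ and $\mu^2=M_A^2/(1-z)+\eta^2m^2(1-z)/z$. The numerator of $2\mathcal E_+\cV-m\mathcal E_1\cS$ becomes $U_1\bar\chi\slashed rv+mU_2\cS$, with
\begin{equation}
U_1=2zr^2-4(1-y)\,l\cdot r-3ym^2,\qquad U_2=(z+2y)r^2-2(1+y)\,l\cdot r.
\end{equation}
We give the new denominator the Feynman parameter $a$, and the propagator of $B$ the parameter $b$. Then $r=r'+r_0$, with $r_0=\zeta l+bq$ and $\zeta=a\eta$, and the combined denominator is $r'^2-\mathcal D$, where
\begin{equation}
\mathcal D=\zeta(\zeta+b)m^2-b(1-\zeta-b)t+(1-a-b)M_A^2+bM_B^2+a\mu^2.
\end{equation}
In $(r\cdot p_+)(U_1\bar\chi\slashed rv+mU_2\cS)$, the terms without $r'$ project on $N_0$. The terms with two factors of $r'$, replaced by the metric, project on $N_1$:
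\begin{align}
N_0&=\zeta\left[U_2(r_0)-(\zeta+b)U_1(r_0)\right],\nonumber\\
N_1&=4(\zeta+b)(1-y-4z\zeta)+\zeta(4+8y+6z)-2(1+y).
\end{align}
The term with four factors of $r'$ contains no $l$ and does not contribute. The $r'$ integration supplies the weights $-1/\mathcal D$ and $-\frac12\ln\mathcal D$. The contribution to $\mathcal B$ is $-\frac12\sum\kappa_{AB}\mathcal T_{AB}$, with
\begin{equation}
\mathcal T_{AB}=\int_0^1d\eta\int_0^1\frac{dz}z\int_{ab}\left[\frac{2N_0}{\mathcal D}+N_1\ln\mathcal D\right]_0.
\end{equation}

In the decay region $t<(M_A+M_B)^2$, so $\mathcal D$ exceeds $a\eta^2m^2(1-z)/z$ by at least a positive constant. The subtracted bracket is bounded by a constant times $1/\mathcal D$. The integral thus converges absolutely for $m>0$, which justifies setting $d=4$. The integrals $\mathcal U_{AB}$ and $\mathcal A$ converge because $t<\tau_x$, $t<M_1^2$, and $[d(\tau)]_0$ is proportional to $b$. The sum of the three contributions is
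\begin{equation}
\mathcal B(t)=\frac1{128\pi^2F_0^2}\left[\sum_{AB}n_{AB}\left(\mathcal T_{AB}-2\,\mathcal U_{AB}\right)+8\mathcal A\right].\label{eq:B}
\end{equation}

\end{document}
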